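\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Twisted conjugacy in locally compact groups]{Reidemeister numbers and the twisted Burnside--Frobenius theorem for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp$ be an automorphism of a $\sigma$-compact locally compact group $G$. We show that a coset of the identity component $G^0$ either lies in one $\vp$-twisted conjugacy class or meets at least continuum many, and that a linear condition on the Lie algebra decides which. When the Reidemeister number is finite, we prove that every $\vp$-fixed irreducible unitary representation is trivial on $G^0$. This gives the twisted Burnside--Frobenius theorem for all almost connected groups, whether or not they are of type I. We answer a question of Prakash and Shah: the topological $R_\infty$-property passes from $G^0$ to any locally compact group $G$ covered by fewer than continuum many compact sets, and this bound is sharp. We also construct an automorphism of a profinite group whose set of twisted conjugacy classes is countably infinite.
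\end{abstract}

\maketitle

\section{Introduction}

Twisted conjugacy has its origin in Nielsen--Reidemeister fixed point theory. An automorphism $\vp$ of a group $G$ defines an action $g\cdot x=gx\vp(g)^{-1}$ of $G$ on itself. Its orbits are the \emph{$\vp$-classes}, and their number $R(\vp)$ is the \emph{Reidemeister number} of $\vp$. A finite group has as many conjugacy classes as irreducible representations. Fel'shtyn and Hill \cite{FH} proposed a twisted form of this fact for infinite discrete groups: $R(\vp)$ should equal the number $S(\vp)$ of classes of irreducible unitary representations $\pi$ with $\pi\circ\vp\cong\pi$. One says that the \emph{twisted Burnside--Frobenius theorem} holds for $G$ if $R(\vp)=S(\vp)$ whenever $R(\vp)$ is finite. Fel'shtyn and Troitsky treated compact groups and finitely generated groups of type I \cite{FT1}. Outside type I the theorem already fails for a group $\Z^2\rtimes\Z$ \cite{FTV}, although it holds for virtually polycyclic groups if only finite-dimensional representations are counted \cite{FT2}.

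A companion problem is to decide when $R(\vp)$ is finite. Following Prakash and Shah \cite{PS1}, a topological group has the \emph{topological $R_\infty$-property} if $R(\vp)$ is infinite for all its topological automorphisms. They showed that on a connected solvable Lie group $R(\vp)$ is infinite exactly when $1$ is an eigenvalue of $d\vp$ \cite[Theorem 3.1]{PS1}. They then established the property for connected non-solvable Lie groups and for non-amenable almost connected groups \cite[Theorems 3.4 and 4.7]{PS2}. Amenable groups behave differently, since the shift on $H^{\Z}$ has Reidemeister number $1$ for every compact group $H$ \cite[Theorem 4.1]{PS2}. The shift also shows that eigenvalues of $d\vp$ give the wrong test beyond Lie groups: it fixes the diagonal.

Here we solve the finiteness problem for all connected locally compact groups, and prove the twisted Burnside--Frobenius theorem for all almost connected ones. More generally, for $\sigma$-compact groups we reduce both problems to the totally disconnected quotient. The test which replaces eigenvalues is the following.

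\begin{defin}
An automorphism $\vp$ of a locally compact group $G$ is \emph{nondegenerate} if $d\vp$ fixes no non-zero continuous linear form on the Lie algebra $L(G)$.
\end{defin}

We first show that if $G$ is connected, then $R(\vp)=1$ if and only if $\vp$ is nondegenerate, and we express this in terms of the structure of $G$ (see Theorem \ref{connected}). Now let $G$ be any locally compact group which is a union of fewer than $\cc=2^{\aleph_0}$ compact sets. In \S\,4 we prove that a coset of $G^0$ either lies in a single $\vp$-class or meets at least $\cc$ of them (see Theorem \ref{dichotomy}). Hence a finite Reidemeister number is always that of the induced automorphism of $G/G^0$, and it is determined exactly when finiteness lifts from $G/G^0$ to $G$ (see Corollary \ref{formula}).

Prakash and Shah ask whether $G$ has the topological $R_\infty$-property whenever $G^0$ has it \cite[\S\,2]{PS2}. They prove this for compactly generated Lie groups with $G/G^0$ virtually solvable \cite[Proposition 2.4]{PS2}. In \S\,5 we obtain a positive answer for all groups as above (see Corollary \ref{inherit}), and a negative one for a Lie group with $\cc$ components (see Example \ref{large}). We also settle the direct products left undecided in \cite[\S\,2]{PS2} (see Example \ref{products}).

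In \S\,6 we show that if $R(\vp)$ is finite, then all $\vp$-fixed irreducible unitary representations come from $G/G^0$ (see Theorem \ref{dual}). The twisted Burnside--Frobenius theorem for almost connected groups follows, with no type I or separability assumption (see Corollary \ref{tbft}). We do not address the converse question, whether finiteness of $S(\vp)$ forces that of $R(\vp)$. Finally, an infinite compact group has uncountably many conjugacy classes, by a theorem of Jaikin-Zapirain and Nikolov \cite{JN}. The twisted analogue is false, so the gap between finite and $\cc$ which we find on $G^0$ does not persist on $G/G^0$ (see Theorem \ref{countable}).

\section{Preliminaries and notation}

Groups are Hausdorff, and automorphisms are homeomorphisms. For $a\in G$ and $\vp\in\Aut(G)$, put $\vp_a(g)=a\vp(g)a^{-1}$. The map $x\mapsto xa$ carries $\vp_a$-classes onto $\vp$-classes. We write $\bar\vp$ for the induced automorphism of $G/G^0$, and regard $R(\vp)$ as a cardinal. Note that $R(\vp)=1$ exactly when $g\mapsto g\vp(g)^{-1}$ is onto. The following is immediate.

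\begin{lem}\label{extension}
Let $H$ be a normal subgroup of $G$ with $\vp(H)=H$. If $\vp$ has Reidemeister number $1$ on $H$ and on $G/H$, then $R(\vp)=1$.
\end{lem}

A locally compact group $G$ is \emph{almost connected} if $G/G^0$ is compact. Every locally compact group has an open almost connected subgroup $G_1$, and $G_1$ is the projective limit of its Lie quotients $G_1/N$ with $N$ compact \cite{Y}. The Lie algebra is $L(G)=L(G^0)=\varprojlim L(G_1/N)$. We use the following facts about it \cite{HM2}. Every continuous linear form on $L(G)$ factors through some $L(G_1/N)$. The set $\exp L(G)$ generates a dense subgroup of $G^0$. If $G$ is almost connected and $H$ is closed and normal, then $L(G/H)=L(G)/L(H)$. Continuous linear endomorphisms of $L(G)$ have closed image; so $\vp$ is nondegenerate if and only if $1-d\vp$ is onto.

Let $G$ be connected. It has a largest compact normal subgroup $K$, and $G/K$ is a Lie group \cite{I,Y}. We put
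\[
A=Z(K)^0,\qquad S=[K^0,K^0].
\]
These subgroups are compact, connected and characteristic. By results of Iwasawa \cite{I}, in the form given by Mandal and Shah \cite[Lemma 3.5]{MS}, $Z(K)$ is central in $G$ and $K=Z(K)S$. Thus $K^0=AS$ and $L(K)=L(A)\oplus L(S)$. Moreover, $S$ is the quotient of a product $\widetilde S=\prod_{i\in I}S_i$ of simply connected compact simple Lie groups by a totally disconnected central subgroup \cite[Theorem 9.19]{HM1}. If $\vp\in\Aut(G)$, then $d\vp$ permutes the simple ideals $L(S_i)$ of $L(S)=\prod L(S_i)$. Hence $\vp$ permutes $I$, and $\vp|_S$ lifts to $\widetilde S$. We work with these subgroups because $\vp$ need not preserve any small normal subgroup with Lie quotient.

We also need the theorem of Borel and Mostow that an automorphism of a non-zero finite-dimensional semisimple real Lie algebra has $1$ as an eigenvalue (apply \cite[Theorem 4.5]{BM} to its semisimple part). Consequently, a finite-dimensional real Lie algebra is solvable if it has an automorphism without the eigenvalue $1$.

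\section{Twisted conjugacy in a connected locally compact group}

This section describes the automorphisms of a connected group which have only one twisted class. The first lemma allows disconnected groups, as this will be needed in \S\,4.

\begin{lem}\label{open}
Let $G$ be a $\sigma$-compact locally compact group, and let $\vp\in\Aut(G)$ induce the identity on $G/G^0$. If the $\vp$-class of $e$ has non-empty interior in $G^0$, then $\vp$ is nondegenerate.
\end{lem}

\begin{proof}
The twisted action of $G$ preserves $G^0$. The orbit of $e$ is open in $G^0$, hence locally compact. As $G$ is $\sigma$-compact, the open mapping theorem for transitive actions shows that $\lambda:G\to G^0$, $\lambda(g)=g\vp(g)^{-1}$, is an open map.

Let $\ell$ be a continuous linear form on $L(G)$ with $\ell\circ d\vp=\ell$. Choose an open almost connected subgroup $G_1$ and a Lie quotient $p:G_1\to M=G_1/N$, with $N$ compact, such that $\ell=\ell_1\circ dp$ for a form $\ell_1$ on $L(M)$. The homomorphisms $p$ and $q=p\circ\vp$ are both defined on the open subgroup $G_2=G_1\cap\vp^{-1}(G_1)$, and they factor through
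\[
Q=G_2/(N\cap\vp^{-1}(N)).
\]
This almost connected group injects continuously into $M\times M$. It is therefore a Lie group with finitely many components.

The map $Q\to M$, $g\mapsto p(g)q(g)^{-1}$, is an orbit map of a smooth action, so it has constant rank. Its image is $p(\lambda(G_2))$. This set is open in $M$, because $\lambda(G_2)$ is open in $G^0$ and $p$ maps $G^0$ openly onto $M^0$. By Sard's theorem, the differential at $e$ is onto. Since $L(G)$ maps onto $L(Q)$, it follows that $dp\circ(1-d\vp):L(G)\to L(M)$ is onto. The form $\ell_1$ vanishes on its image. Hence $\ell=0$.
\end{proof}

The next theorem resembles Lang's theorem for algebraic groups \cite{L}. For Lie groups, compare \cite[Theorem 3.1]{PS1} and \cite[Theorem 3.4]{PS2}. The recursion in Step 1 below is the one for the shift, as in \cite[Theorem 4.1]{PS2}.

\begin{theorem}\label{connected}
Let $G$ be a connected locally compact group, with $K$, $A$ and $I$ as in \S\,2. For $\vp\in\Aut(G)$, the following are equivalent.
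\begin{enumerate}
\item[$(1)$] $R(\vp)=1$.
\item[$(2)$] $\vp$ is nondegenerate.
\item[$(3)$] $d\vp$ does not have the eigenvalue $1$ on $L(G/K)$, $\vp$ has no finite orbit on $I$, and $\vp$ fixes no non-trivial character of $A$.
\end{enumerate}
If these hold, then $R(\vp|_{K^0})=1$ and $G/K^0$ is solvable.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2):$ A connected locally compact group is $\sigma$-compact, so Lemma \ref{open} applies.

\smallskip
\noindent $(2)\Rightarrow(3):$ The map $1-d\vp$ is onto on $L(G)$, hence bijective on the finite-dimensional quotient $L(G/K)$. Therefore it is onto on $L(K)$, and so on each of the invariant summands $L(A)$ and $L(S)$. A finite orbit in $I$ would give a non-zero finite-dimensional invariant direct factor of $L(S)$ without the eigenvalue $1$, contrary to the Borel--Mostow theorem. The differential of a non-trivial fixed character of $A$ would be a non-zero fixed form on $L(A)$, which is also impossible.

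\smallskip
\noindent $(3)\Rightarrow(1):$ By Lemma \ref{extension}, it is enough to treat $K^0$ and $G/K^0$.

\smallskip
\noindent{\bf Step 1:} On $A$, the map $a\mapsto a\vp(a)^{-1}$ is an endomorphism. Its image is compact and is annihilated only by the trivial character, so it is onto.

The group $\widetilde S$ is a product of invariant factors $\prod_{n\in\Z}S_n$, one for each orbit in $I$. On such a factor the lift of $\vp$ is $(x_n)\mapsto(\alpha_n(x_{n-1}))$, with isomorphisms $\alpha_n:S_{n-1}\to S_n$. Given $(y_n)$, put $x_0=e$ and solve $x_n\alpha_n(x_{n-1})^{-1}=y_n$ recursively in both directions. Thus the Reidemeister number is $1$ on $\widetilde S$, and hence on $S$. Since $K^0=AS$ and $A$ is central, $R(\vp|_{K^0})=1$.

\smallskip
\noindent{\bf Step 2:} The connected Lie group $G/K$ is solvable by the Borel--Mostow theorem. The normal subgroup $K/K^0$ of $G/K^0$ is totally disconnected, hence central. So $G/K^0$ is solvable, and its Lie algebra is $L(G/K)$.

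Each factor of the closed derived series of $G/K^0$ is connected and abelian. It therefore has the form $\R^n\times C$, where $C$ is compact, connected and characteristic. Thus $G/K^0$ has a finite characteristic series whose factors are vector groups or compact connected abelian groups. The eigenvalue $1$ does not occur on the Lie algebra of any factor. On a vector factor, $1-\vp$ is therefore bijective. On a compact factor there is no non-trivial fixed character, so $x\mapsto x\vp(x)^{-1}$ is onto as in Step 1. Lemma \ref{extension} now gives Reidemeister number $1$ on $G/K^0$.
\end{proof}

\section{Reidemeister numbers and the group of components}

Different twisted classes of $G^0$ may merge in $G$. We show that this cannot reduce their number below $\cc$, provided that
\begin{equation}\tag{$*$}
G \text{ is locally compact and is a union of fewer than } \cc \text{ compact sets.}
\end{equation}
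Every $\sigma$-compact locally compact group satisfies $(*)$, and $(*)$ passes to quotients. The last step of the proof below is Mycielski's construction of independent sets \cite{My}.

\begin{theorem}\label{dichotomy}
Let $G$ satisfy $(*)$, and let $\vp\in\Aut(G)$ and $a\in G$.
\begin{enumerate}
\item[$(1)$] If $\vp_a$ is nondegenerate, then $G^0a$ lies in one $\vp$-class.
\item[$(2)$] Otherwise $G^0a$ meets at least $\cc$ different $\vp$-classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\vp$ by $\vp_a$, we may assume that $a=e$. Then (1) follows from Theorem \ref{connected}. Suppose that $\vp$ is degenerate.

\smallskip
\noindent{\bf Step 1:} Let $U$ be a compact neighbourhood of $e$, and let $H$ be the subgroup generated by $\bigcup_{n\in\Z}\vp^n(U)$. It is open, $\sigma$-compact and $\vp$-invariant, and $[G:H]<\cc$ by $(*)$. Each $\vp$-class of $G$ is a union of at most $[G:H]$ twisted $H$-orbits. A product of two cardinals smaller than $\cc$ is smaller than $\cc$. So it suffices to prove (2) for $H$, and we may assume that $G$ is $\sigma$-compact.

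If $x$ and $gx\vp(g)^{-1}$ both lie in $G^0$, then $\bar\vp$ fixes $gG^0$. The elements $g$ with this last property form a closed invariant subgroup containing $G^0$. Passing to it, we may also assume that $\bar\vp$ is the identity.

\smallskip
\noindent{\bf Step 2:} No $\vp$-class in $G^0$ has interior points relative to $G^0$. Indeed, suppose that the class of $x\in G^0$ has one. Lemma \ref{open} shows that $\vp_x$ is nondegenerate. By Theorem \ref{connected}, $G^0$ is a single $\vp_x$-class, and hence a single $\vp$-class. Lemma \ref{open} now shows that $\vp$ is nondegenerate, a contradiction.

\smallskip
\noindent{\bf Step 3:} Write $G$ as an increasing union of compact sets $C_n$ containing $e$, and put
\[
E_n=\{(x,gx\vp(g)^{-1})\mid x\in G^0,\ g\in C_n\}\subset G^0\times G^0.
\]
Each $E_n$ is closed, since $C_n$ is compact, and it has empty interior by Step 2. Hence every non-empty open rectangle in $G^0\times G^0$ contains one which misses $E_n$. Shrinking finitely many times at each level, we can choose non-empty relatively compact open sets $U_s\subset G^0$, indexed by finite binary words, such that
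\[
\overline{U_{s0}}\cup\overline{U_{s1}}\subset U_s,\qquad (U_s\times U_t)\cap E_n=\emptyset\quad(s\ne t,\ |s|=|t|=n).
\]
For every infinite binary word, compactness gives a point lying in $U_s$ for all its prefixes $s$. Points belonging to different words form a pair outside all the $E_n$. These $\cc$ points lie in different $\vp$-classes.
\end{proof}

\begin{cor}\label{formula}
Let $G$ satisfy $(*)$ and let $\vp\in\Aut(G)$. If $\vp_a$ is nondegenerate for every $a\in G$, then $R(\vp)=R(\bar\vp)$. Otherwise $R(\vp)\ge\cc$. In particular, if $G$ is connected, then $R(\vp)=1$ or $R(\vp)\ge\cc$.
\end{cor}

\begin{proof}
In the first case, Theorem \ref{dichotomy}\,(1) shows that the $\vp$-classes are the preimages of the $\bar\vp$-classes. In the second case, use Theorem \ref{dichotomy}\,(2).
\end{proof}

\section{The topological $R_\infty$-property}

By the above, a connected locally compact group has the topological $R_\infty$-property if and only if all its automorphisms are degenerate. We now turn to the question of Prakash and Shah. The following corollary also extends \cite[Theorem 4.7]{PS2}.

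\begin{cor}\label{inherit}
Let $G$ satisfy $(*)$. If $G^0$ has the topological $R_\infty$-property, then $R(\vp)\ge\cc$ for every $\vp\in\Aut(G)$. This applies if $G^0$ is not amenable, if $G^0$ is not unimodular, or if some isomorphism type occurs a finite non-zero number of times among the groups $S_i$ attached to $G^0$.
\end{cor}

\begin{proof}
By Theorem \ref{connected} every $\vp$ is degenerate, so Corollary \ref{formula} applies. For the last sentence, suppose that $G^0$ has an automorphism with finite Reidemeister number, which is then $1$. By Theorem \ref{connected}, $G^0/K^0$ is solvable, so $G^0$ is amenable. Also all orbits in $I$ are infinite, so each type which occurs does so infinitely often. The modular function of $G^0$ is constant on twisted classes, hence trivial.
\end{proof}

The bound in $(*)$ cannot be raised, even for Lie groups.

\begin{exa}\label{large}
Let $\Hq$ denote the quaternions. Give $\Hq\oplus\im\Hq$ the Lie bracket for which $\im\Hq$ is central and $[x,y]=\im(\bar xy)$ for $x,y\in\Hq$. Let $N$ be the quotient of the corresponding simply connected group by a lattice in $\im\Hq$. Its centre $T$ is a $3$-torus.

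We claim that $N$ has the topological $R_\infty$-property. Let an automorphism induce the linear maps $P$ on $\Hq=L(N/T)$ and $B$ on $\im\Hq=L(T)$. For $u\in\im\Hq$, let $J_u$ be right multiplication by $u$. Then $\langle u,[x,y]\rangle=\langle J_ux,y\rangle$, and so
\[
P^tJ_uP=J_{B^tu}.
\]
Taking determinants shows that $B$ is conformal. As it preserves a lattice, it is orthogonal. For an orthonormal basis $u,v,w$ of $\im\Hq$ we have $J_uJ_v^{-1}J_w=\varepsilon I$, where the sign $\varepsilon$ records the orientation of the basis. The same product for $B^tu,B^tv,B^tw$ equals $\varepsilon P^tP$. Since $P^tP$ is positive definite, $B\in\SO(3)$. Thus $B$ has the eigenvalue $1$, which proves the claim.

Now let $D=T^{\Z}$ with the \emph{discrete} topology, and let $\sigma$ be its shift. Then $G=N\times D$ is a Lie group with $\cc$ components, and $G^0=N$. Let $\theta\in\Aut(N)$ be induced by $(x,z)\mapsto(-x,z)$, and define
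\[
\vp(n,a)=(\theta(n)a_0,\sigma a)\qquad(n\in N,\ a=(a_j)\in D).
\]
This is an automorphism of $G$. On the central subgroup $T\times D$, written additively, $1-\vp$ is the surjection $(t,a)\mapsto(-a_0,a-\sigma a)$. On the quotient $\Hq$, the automorphism is $-1$. By Lemma \ref{extension}, $R(\vp)=1$.
\end{exa}

In \cite[\S\,2]{PS2} the property is left undecided for $L\times L$, where $L$ is the connected $ax+b$ group, a group of real upper triangular matrices of size at least $2$ with positive diagonal, or the Walnut group $W$. Here $W$ is the semidirect product of $\SO(2)$ with the quotient of the $3$-dimensional Heisenberg group by a lattice in its centre.

\begin{exa}\label{products}
Every non-trivial finite product of these groups has the topological $R_\infty$-property. The first two kinds are not unimodular, so only $W^k$ needs an argument.

Let $\mathfrak n$ and $\mathfrak z$ be the nilradical and the centre of $\mathfrak g=L(W^k)$. Then $\mathfrak n/\mathfrak z$ is a sum of planes $V_1,\dots,V_k$. An element $h\in\mathfrak g/\mathfrak n$ acts on $V_j$ as $\theta_j(h)J$, where $J$ is a quarter turn and the forms $\theta_j$ are linearly independent. So the differential of any automorphism $\vp$ permutes the planes $V_j$, and correspondingly the pairs $\pm\theta_j$ and the lines $[V_j,V_j]\subset\mathfrak z$.

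Let $m$ be the length of the cycle through $V_1$, and put $\psi=(d\vp)^m$. The line $[V_1,V_1]$ is the Lie algebra of a circle preserved by $\vp^m$, so $\det(\psi|_{V_1})=\pm1$. Either $\psi$ fixes $\theta_1$, or $\psi|_{V_1}$ anticommutes with $J$. In the latter case $\psi|_{V_1}$ is a reflection and fixes a non-zero vector. In both cases, summing the fixed form or vector over the cycle shows that $1$ is an eigenvalue of $d\vp$.
\end{exa}

\section{Fixed points in the unitary dual}

We now compare $R(\vp)$ with $S(\vp)$. The compact case is known (cf.\ \cite{FT1}); we recall the short argument.

\begin{lem}\label{compact}
If $\vp$ is an automorphism of a compact group and $R(\vp)$ is finite, then $R(\vp)=S(\vp)$.
\end{lem}

\begin{proof}
The $\vp$-classes are closed and finite in number. So the space $\mathcal F$ of continuous functions constant on them has dimension $R(\vp)$. For each fixed irreducible representation $\sigma$, choose a unitary $U_\sigma$ with $U_\sigma\sigma(g)U_\sigma^{-1}=\sigma(\vp(g))$. The functions $x\mapsto\operatorname{tr}(\sigma(x)U_\sigma)$ belong to $\mathcal F$ and are linearly independent. Thus $S(\vp)\le R(\vp)$.

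Conversely, for $f\in\mathcal F$ and any irreducible $\sigma$, the operator $\int f(x)\sigma(x)\,dx$ intertwines $\sigma\circ\vp$ with $\sigma$. By Schur's lemma it vanishes unless $\sigma$ is fixed, and then it lies in a one-dimensional space. These operators determine $f$, so $R(\vp)\le S(\vp)$.
\end{proof}

For the general case we restrict representations to normal subgroups, following Mackey \cite{Ma}. The orbits of $G$ on the dual of a vector subgroup need not be locally closed. We get round this by passing to a Zariski closure, where finiteness of $R(\vp)$ still excludes the eigenvalue $1$.

\begin{theorem}\label{dual}
Let $G$ satisfy $(*)$, and let $\vp\in\Aut(G)$ have finite Reidemeister number. Then every irreducible unitary representation $\pi$ of $G$ with $\pi\circ\vp\cong\pi$ is trivial on $G^0$. Hence
\[
R(\vp)=R(\bar\vp)\qquad\text{and}\qquad S(\vp)=S(\bar\vp).
\]
\end{theorem}

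\begin{proof}
The subgroup $(\ker\pi)^0$ is closed, normal and $\vp$-invariant, and the hypotheses pass to the quotient by it. So we may assume that $\ker\pi$ is totally disconnected, and we must show that $G^0$ is trivial. By Corollary \ref{formula}, every $\vp_a$ is nondegenerate.

\smallskip
\noindent{\bf Step 1:} Let $K$ be the largest compact normal subgroup of $G^0$. Then $K^0$ is characteristic in $G$. The restriction $\pi|_{K^0}$ is the direct sum of its isotypic components. As $\pi$ is irreducible, $G$ acts transitively on the set $\Sigma$ of types which occur. As $\pi$ is fixed, $\Sigma\circ\vp=\Sigma$. Therefore, for each $\sigma\in\Sigma$ there is $a\in G$ with $\sigma\circ\vp_a\cong\sigma$.

By Theorem \ref{connected}, $R(\vp_a|_{K^0})=1$. Lemma \ref{compact} then shows that $\sigma$ is trivial. Thus $K^0\subset\ker\pi$, and $K^0=\{e\}$. It follows from Theorem \ref{connected} that $G^0$ is solvable, and that no $d\vp_a$ has the eigenvalue $1$ on the finite-dimensional algebra $L(G)$.

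\smallskip
\noindent{\bf Step 2:} Suppose that $G^0\neq\{e\}$, and let $V$ be the last non-trivial term of its closed derived series. It is connected, abelian and characteristic in $G$. Its largest compact subgroup is connected and normal in $G^0$, hence trivial. So $V$ is a vector group.

An automorphism $\alpha$ of $V$ acts on the dual vector space $\widehat V$ by $\xi\mapsto\xi\circ\alpha^{-1}$. Let $\rho:G\to\GL(\widehat V)$ and $\Phi\in\GL(\widehat V)$ arise in this way from conjugation and from $\vp$. Then
\[
\rho(\vp(g))=\Phi\rho(g)\Phi^{-1}.
\]
Let $H$ be the Zariski closure of $\rho(G)$ in $\GL(\widehat V)$. It is a real algebraic group normalised by $\Phi$. Consider the polynomial
\[
f(h)=\det(1-h\Phi).
\]
Since $\rho(gx\vp(g)^{-1})\Phi=\rho(g)\bigl(\rho(x)\Phi\bigr)\rho(g)^{-1}$, the function $f\circ\rho$ is constant on $\vp$-classes. So $f(\rho(G))$ is a finite set, and by Step 1 it does not contain $0$. The preimage of a finite set under $f$ is Zariski closed. Hence $f$ does not vanish on $H$.

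\smallskip
\noindent{\bf Step 3:} Let $P$ be the spectral measure of $\pi|_V$ on $\widehat V$. If a Borel set $E$ is $H$-invariant, then $P(E)$ commutes with $\pi(G)$, so it is $0$ or $1$. The orbits of a real algebraic group in a linear representation are locally closed \cite[\S\,3.1]{Z}. Thus countably many invariant Borel sets separate the $H$-orbits, and $P$ is carried by a single orbit $O$.

Since $\pi\circ\vp\cong\pi$, the $H$-orbit $\Phi O$ also carries $P$. Hence $\Phi O=O$. For $\xi\in O$ we can therefore find $h\in H$ with $h\Phi\xi=\xi$. By Step 2, $\xi=0$. So $P$ is carried by $\{0\}$ and $V\subset\ker\pi$, a contradiction.

This proves the first assertion, and with it $S(\vp)=S(\bar\vp)$. The other equality is Corollary \ref{formula}.
\end{proof}

\begin{cor}\label{tbft}
Let $G$ be a locally compact group, and let $\vp\in\Aut(G)$ have finite Reidemeister number.
\begin{enumerate}
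\item[$(1)$] If $G$ is almost connected, then $R(\vp)=S(\vp)$, and every $\vp$-fixed irreducible unitary representation has finite image.
\item[$(2)$] If $G$ is a Lie group with $G/G^0$ virtually polycyclic, then $R(\vp)$ is the number of $\vp$-fixed classes of finite-dimensional irreducible unitary representations.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $G$ is $\sigma$-compact, so Theorem \ref{dual} reduces the statement to $G/G^0$. In (1) this group is profinite, and Lemma \ref{compact} applies. In (2) it is discrete and virtually polycyclic, and for such groups the statement is the theorem of Fel'shtyn and Troitsky \cite{FT2}.
\end{proof}

\section{Countably many twisted classes in a profinite group}

Corollary \ref{formula} and the theorem of \cite{JN} might suggest that the Reidemeister number of an automorphism of a compact group is finite or uncountable. We end by showing that this is not so.

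\begin{theorem}\label{countable}
There are a metrisable prosolvable group $G$ and $\vp\in\Aut(G)$ with $R(\vp)=\aleph_0$.
\end{theorem}

\begin{proof}
We build a tower of finite groups in which, at each level, exactly one twisted class splits.

\smallskip
\noindent{\bf Step 1:} A \emph{stage} consists of the following data. The group $\Gamma$ has a surjection $\deg:\Gamma\to\Z$ with finite solvable kernel, and $x$ is an element of $X=\deg^{-1}(1)$. For a prime $p$, $V$ is a finite $\F_p\Gamma$-module on which $\Gamma$ acts through a group of order prime to $p$. The set $\Omega\subset V^*$ is $\Gamma$-invariant. For a cycle $c$ of an element $y\in\Gamma$ on $\Omega$, the mean $m_c=|c|^{-1}\sum_{\mu\in c}\mu$ is then defined and fixed by $y$. We require:
\begin{enumerate}
\item[(a)] the fixed space $V^x$ is a line, and every $y\in X$ with $V^y\ne0$ is conjugate to $x$;
\item[(b)] the $x$-cycles on $\Omega$ with non-zero mean have distinct means, and these means form a single non-empty orbit of the centraliser $Z_\Gamma(x)$.
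\end{enumerate}
For the first stage take $\Gamma=\Z$, $x=1$, $V=\F_2$ and $\Omega=V^*\setminus\{0\}$.

\smallskip
\noindent{\bf Step 2:} Given a stage, put $\Gamma'=V\rtimes\Gamma$, with $\deg$ trivial on $V$. Choose a prime $p'\equiv1\pmod p$ which does not divide the order of the image of $\Gamma$ in $\GL(V)$, and let $\zeta\in\F_{p'}^\times$ have order $p$. Let $V'$ be the $\F_{p'}$-space with basis $(e_\mu)_{\mu\in\Omega}$. The formulae
\[
ve_\mu=\zeta^{\mu(v)}e_\mu,\qquad ge_\mu=\zeta^{-\deg g}e_{g\mu}\qquad(v\in V,\ g\in\Gamma)
\]
define an action of $\Gamma'$ through a group of order prime to $p'$. The set $\Omega'=\{\zeta^je_\mu^*\mid j\in\Z,\ \mu\in\Omega\}$ is invariant.

Fix an $x$-cycle $c_0$ with $m_{c_0}\neq0$. By coprimality and (a), we have $V=V^x\oplus(1-x)V$ and $\ker m_{c_0}=(1-x)V$. Choose $u\in V^x$ with $m_{c_0}(u)=1$, and put $x'=ux$. We check that these data form a stage.

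Let $v\in V$ and $y\in X$, and let $c$ be a $y$-cycle of length $k$. The element $vy$ permutes the lines $\F_{p'}e_\mu$, $\mu\in c$, cyclically. Its $k$-th power acts on them by the scalar $\zeta^{k(m_c(v)-1)}$. As $p\nmid k$,
\begin{equation}\label{count}
\dim (V')^{vy}=\#\{y\text{-cycles }c\mid m_c(v)=1\}.
\end{equation}
Suppose that this number is positive. Then $y$ has the eigenvalue $1$ on $V$, so after conjugation $y=x$. The non-zero means are distinct multiples of one form, so exactly one cycle $c$ has $m_c(v)=1$. Conjugating by $Z_\Gamma(x)$, we may assume that $c=c_0$. Then $v-u\in(1-x)V$, so $vx$ is conjugate to $x'$ under $V$. This proves (a) for the new data.

Since $u$ is fixed by $x$, we have $\mu(u)=1$ for all $\mu\in c_0$. Hence $x'e_\mu=e_{x\mu}$ for these $\mu$. The $x'$-cycles of $\Omega'$ lying over $c_0$ therefore have the $p$ distinct means
\[
\zeta^j\,|c_0|^{-1}\sum_{\mu\in c_0}e_\mu^*\qquad(0\le j<p).
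\]
The element $u$ centralises $x'$ and permutes these means transitively. All other means vanish, since the space of $x'$-fixed forms is a line. This proves (b).

\smallskip
\noindent{\bf Step 3:} Iterating, we get stages with $\Gamma_0=\Z$ and $\Gamma_{n+1}=V_n\rtimes\Gamma_n$. Let $G_n$ be the kernel of $\deg$ on $\Gamma_n$, and put $G=\varprojlim G_n$. Conjugation by $x_0$ defines $\vp\in\Aut(G)$. The map $g\mapsto gx_0$ identifies the twisted classes of $G_n$ with the $G_n$-conjugacy classes in $X_n$. These are also the $\Gamma_n$-classes, because $\Gamma_n=G_n\langle y\rangle$ for each $y\in X_n$.

Under the projections $X_{n+1}\to X_n$, these classes form a finitely branching rooted tree. By compactness, the $\vp$-classes of $G$ correspond to its infinite branches. If $y\in X_n$ is not conjugate to $x_n$, then $1-y$ is invertible on $V_n$, so the class of $y$ has exactly one successor. The successors of the class of $x_n$ include the classes of $x_{n+1}$ and of $x_n$ in $\Gamma_{n+1}$. These two are different, since $x_n$ fixes no non-zero vector of $V_{n+1}$ by \eqref{count}.

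Thus the tree splits at every vertex of the branch given by the $x_n$, and nowhere else. It has exactly $\aleph_0$ infinite branches.
\end{proof}

\end{document}
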